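\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\CS}{\mathcal S}
\newcommand{\CO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\qtar}{\U_\hbar(\hat\g_\mu)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Flatness of twisted quantum affinizations]{Flatness of twisted quantum affinizations\\ and the affine quantum Serre relations}
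\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrizable Kac-Moody algebra with Cartan matrix $(a_{ij})$, and let $\qtar$ be the twisted quantum affinization attached by Chen, Jing, Kong and Tan to a diagram automorphism $\mu$. We prove that $\qtar$ is topologically free if and only if, for all $i\ne j$, one of $a_{ij}$ and $a_{ji}$ divides the other. Thus the PBW theorem holds for every symmetric Cartan matrix and for the twisted and untwisted quantum toroidal algebras of every affine type, while it fails for $(a_{12},a_{21})=(-2,-3)$. In particular, the quantizations $\qtar$ of nullity $2$ extended affine Lie algebras are flat. We also remove the third linking condition from the theorems of these authors on Serre relations and tensor products, and prove their two conjectures on Serre relations without polynomial coefficients.
\end{abstract}
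\maketitle

\section{Introduction}
All quantum algebras below are $\hbar$-adically complete and separated algebras over $R=\C[[\hbar]]$, and $q=e^\hbar$. We call such an algebra \emph{flat} if it is topologically free or, equivalently, has no $\hbar$-torsion.

\subsection{Flatness of quantum affinizations}
Drinfeld's current presentation can be written down for any symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ \cite{J,H}. Chen, Jing, Kong and Tan \cite{CJKT} extended it to a Kac-Moody algebra $\g=\g(A)$ with a diagram automorphism $\mu$ subject to two linking conditions, (LC1) and (LC2). They proved that the resulting algebra $\qtar$ has a triangular decomposition and reduces modulo $\hbar$ to the enveloping algebra of a Lie algebra $\hat\g_\mu$. If $\g$ is affine and not of type $A_1^{(1)}$, they identified $\hat\g_\mu$ with the extended core $\hat{\mathfrak t}(\g,\mu)$ of a maximal extended affine Lie algebra (EALA) of nullity $2$.

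This describes the fibre at $\hbar=0$, but it does not say that the whole fibre deforms. Outside finite type, $\hat\g_\mu$ is in general larger than the affinization of $\g$, and the additional elements might come from $\hbar$-torsion.

In finite type flatness is known \cite{B,Da2,E2}, and Enriquez \cite{E2} raised the problem of extending it to affine $A$. Toroidal algebras of type $A$ are treated in \cite{T}. For the Yangians of simply-laced affine algebras, PBW theorems were proved by Guay, Regelskis and Wendlandt \cite{GRW} and by Yang and Zhao \cite{YZ}. Over a field in which $q$ is not a root of unity, Negu\c t \cite{N1,N2} obtained shuffle realizations and nondegenerate pairings for symmetric and for strongly symmetrizable matrices, and Negu\c t and Wang \cite{NW} obtained twisted versions in the latter case. Statements over such a field do not detect $\hbar$-torsion. We know of no earlier result on the flatness of $\qtar$ for $\g$ of non-simply-laced affine type or of indefinite type, even when $\mu=\mathrm{id}$.

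Our main result decides the question for all the algebras $\qtar$.

\begin{thm}\label{thm:main}
The algebra $\qtar$ is flat if and only if
\begin{equation}\label{D}\tag{D}
a_{ij}\mid a_{ji}\quad\text{or}\quad a_{ji}\mid a_{ij}\qquad\text{whenever } a_{ij}<0.
\end{equation}
\end{thm}

Condition \eqref{D} holds for all symmetric matrices and all matrices of finite or affine type. Hence the quantization of $\hat{\mathfrak t}(\g,\mu)$ in \cite[Theorem 7.20(3)]{CJKT} is flat (Corollary \ref{coro:pbw}). The other two cases of that theorem, both of type $A$, use different quantum algebras and are not considered here.

The positive part of $\qtar$ is paired with the symmetric Laurent polynomials that satisfy the wheel conditions of \cite{FO,E1}. Flatness follows once every solution of these conditions at $q=1$ is shown to deform. We prove this with the filtration of Feigin and Stoyanovsky \cite{FS} (see \cite{G} for higher rank and \cite{FJMM,FHHSY} for $q$-analogues). The new ingredients are a depth argument, which confines all obstructions to configurations of at most three $q$-strings, and an explicit solution for those configurations.

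\subsection{Affine quantum Serre relations}
The theorems of \cite{CJKT} on normal ordered products and tensor products assume a further linking condition (LC3), which fails for certain rotations of $A_{2k+1}^{(1)}$. The identity that leads to our pairing also gives these theorems without (LC3); see Theorem \ref{thm:restricted}. For finite and affine types, a related comparison of wheel and Serre relations is given in \cite{NW}.

It is conjectured in \cite[Remark 3.5]{CJKT} that the Serre relations (Q11) of the folded Cartan matrix hold in $\qtar$. This was known in finite type \cite{Da1}, and on restricted modules in affine type under (LC3) \cite[Corollary 5.19]{CJKT}. We prove the conjecture in general (Theorem \ref{thm:q11}), and deduce the polynomial identity conjectured in \cite[Remark 5.20]{CJKT}. None of these results needs \eqref{D}.

Section \ref{sec:def} contains the definitions. Section \ref{sec:serre} treats the Serre relations and constructs the pairing. In Section \ref{sec:flat} we derive Theorem \ref{thm:main} from a lifting theorem for polynomials, which is proved in Section \ref{sec:lift}.

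We write $K=\C((\hbar))$ and $\delta(z)=\sum_{n\in\Z}z^n$, and $[n]_v$, $\binom nr_v$ are the symmetric quantum numbers. A superscript $\circ$ denotes reduction modulo $\hbar$. The symbol $\iota_{z_1,\dots,z_n}$ denotes expansion in the region $|z_1|\gg\dots\gg|z_n|$.

\section{Twisted quantum affinizations and wheel conditions}\label{sec:def}
In this section we recall the algebra $\qtar$ and introduce the polynomials with which it will be paired.

\subsection{Twisted quantum affinizations}
Let $\mu$ be an automorphism of $A$ of order $N$, and put $\xi=e^{2\pi\sqrt{-1}/N}$. Fix positive integers $r_i=r_{\mu(i)}$ such that $b_{ij}=r_ia_{ij}$ is symmetric, and put $q_i=q^{r_i}$. Let $\CO(i)$ be the orbit of $i$, $N_i=|\CO(i)|$ and $d_i=N/N_i$. Set
\[
\mathbb E=\{(i,j)\mid a_{ij}<0\},\quad
\mathbb I=\{(i,j)\in\mathbb E\mid j\notin\CO(i)\},\quad
\Gamma_{ij}=\{k\in\Z_N\mid a_{i\mu^k(j)}\ne0\}.
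\]
We always assume the two conditions under which $\qtar$ is defined:
\begin{itemize}
\item[(LC1)] the diagram of $\CO(i)$ is a sum of copies of $A_1$ (then $s_i=1$), or of copies of $A_2$ with $i$ joined to $\mu^{N_i/2}(i)$ (then $s_i=2$);
\item[(LC2)] $a_{i\mu^k(j)}=a_{ij}$ for $(i,j)\in\mathbb I$ and $k\in\Gamma_{ij}$.
\end{itemize}
We do not assume (LC3), which says that $\Gamma_{ij}$ is a subgroup for $(i,j)\in\mathbb I$. Put
\begin{gather*}
F_{ij}(z,w)=\prod_{k\in\Gamma_{ij}}(z-\xi^kq^{b_{i\mu^k(j)}}w),\qquad
G_{ij}(z,w)=\prod_{k\in\Gamma_{ij}}(q^{b_{i\mu^k(j)}}z-\xi^kw),\\
p_i(z_1,z_2,z_3)=q_i^{-3d_i/2}z_1^{d_i}-(q_i^{d_i/2}+q_i^{-d_i/2})z_2^{d_i}+q_i^{3d_i/2}z_3^{d_i},
\end{gather*}
and $g_{ij}(w/z)=\iota_{z,w}(G_{ij}/F_{ij})$. Note that
\[F_{ii}(z,w)=(z^{d_i}+q_i^{-d_i}w^{d_i})^{s_i-1}(z^{d_i}-q_i^{2d_i}w^{d_i})=-G_{ii}(w,z).\]
For $(i,j)\in\mathbb I$, let $D=d_{ij}$ be the order of the subgroup generated by $\Gamma_{ij}$, let $m=1-a_{ij}$, and define the polynomials
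\begin{gather*}
\bar F_{ij}=\frac{z^D-q_i^{Da_{ij}}w^D}{F_{ij}},\qquad
\bar G_{ij}=\frac{q_i^{Da_{ij}}z^D-w^D}{G_{ij}},\\
p_{ij}=(z^{d_i}+q_i^{-d_i}w^{d_i})^{s_i-1}\frac{q_i^{2D}z^D-w^D}{q_i^{2d_i}z^{d_i}-w^{d_i}},\\
p_{ij,r}(z_1,\dots,z_m,w)=\prod_{a<b}p_{ij}(z_a,z_b)\prod_{a\le r}\bar G_{ij}(z_a,w)\prod_{b>r}\bar F_{ij}(z_b,w).
\end{gather*}

Let $\check{\mathfrak h}$ be the $\mu$-fixed part of the Cartan subalgebra. The algebra $\qtar$ \cite[Definition 3.2]{CJKT} is topologically generated by $\check{\mathfrak h}$, $c$, $d$, $h_{i,n}$ $(n\neq0)$ and $x^\pm_{i,n}$. With $h_{i,0}=r_i\sum_{k\in\Z_N}\alpha^\vee_{\mu^k(i)}$, put
\[
x_i^\pm(z)=\sum_nx^\pm_{i,n}z^{-n},\qquad
\phi_i^\pm(z)=q^{\pm h_{i,0}}\exp\Big(\pm(q-q^{-1})\sum_{\pm n>0}h_{i,n}z^{-n}\Big).
\]
The element $c$ is central. The space $\check{\mathfrak h}\oplus\C d$ is abelian, and $h_{i,n}$, $x_{i,n}^\pm$ have weights $(0,n)$, $(\pm\alpha_i,n)$ under it. The remaining relations are $[\phi_i^\pm(z),\phi_j^\pm(w)]=0$ and
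\begin{align}
&\phi^\pm_{\mu(i)}(z)=\phi_i^\pm(\xi^{-1}z),\qquad x^\pm_{\mu(i)}(z)=x_i^\pm(\xi^{-1}z),\tag{Q0}\\
&\phi_i^+(z)\phi_j^-(w)=\phi_j^-(w)\phi_i^+(z)g_{ij}(q^cw/z)^{-1}g_{ij}(q^{-c}w/z),\tag{Q3}\\
&\phi_i^+(z)x_j^\pm(w)=x_j^\pm(w)\phi_i^+(z)g_{ij}(q^{\mp c/2}w/z)^{\pm1},\tag{Q5}\\
&\phi_i^-(z)x_j^\pm(w)=x_j^\pm(w)\phi_i^-(z)g_{ji}(q^{\mp c/2}z/w)^{\mp1},\tag{Q6}\\
&[x_i^+(z),x_j^-(w)]=\sum_{k\in\Z_N}\sum_{\pm}\frac{\pm\delta_{i,\mu^k(j)}}{q_i-q_i^{-1}}\phi_i^\pm(zq^{\mp c/2})\delta(\xi^kq^{\pm c}w/z),\tag{Q7}
\end{align}
together with the following relations for $x_i=x_i^+$, and the same relations with $q^{-1}$ in place of $q$ for $x_i^-$:
\begin{align}
&F_{ij}(z,w)x_i(z)x_j(w)=G_{ij}(z,w)x_j(w)x_i(z),\tag{Q8}\\
&\operatorname{Sym}_z\ p_i(z_1,z_2,z_3)x_i(z_1)x_i(z_2)x_i(z_3)=0\quad\text{if }s_i=2,\tag{Q9}\\
&\operatorname{Sym}_z\sum_{r=0}^m(-1)^r\binom mr_{q_i^D}p_{ij,r}\,x_i(z_1)\cdots x_i(z_r)x_j(w)x_i(z_{r+1})\cdots x_i(z_m)=0.\tag{Q10}
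\end{align}
Here $\operatorname{Sym}_z$ is the sum over all permutations of the $z_a$, and $(i,j)\in\mathbb I$ in (Q10). The other instances of (Q10) listed in \cite{CJKT} are obtained from these by (Q0). By the \emph{Serre relation} of $(i,j)\in\mathbb E$ we mean (Q10) if $(i,j)\in\mathbb I$, and (Q9) otherwise.

Let $\F$ be the $\C$-algebra generated by the $x_{i,n}$ subject to (Q0), and let $\U^+$ be the quotient of $\F[[\hbar]]$ by the closed ideal generated by (Q8)--(Q10). Define $\U^-$ in the same way with $q^{-1}$ in place of $q$. Let $\U^0$ be defined by the generators $\check{\mathfrak h},c,d,h_{i,n}$ and the relations among them.

\begin{thm}[{\cite[Theorem 4.2, Proposition 7.2, Theorem 7.20]{CJKT}}]\label{thm:known}
Multiplication is an isomorphism $\U^-\widehat\otimes\,\U^0\widehat\otimes\,\U^+\to\qtar$, and $\qtar/\hbar\qtar$ is the enveloping algebra of a Lie algebra $\hat\g_\mu$. If $\g$ is affine and not of type $A_1^{(1)}$, then $\hat\g_\mu\cong\hat{\mathfrak t}(\g,\mu)$.
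\end{thm}

The algebra $\U^0$ is flat. Indeed, the commutators $[h_{i,n},h_{j,n'}]$ lie in the central subring $\C[c][[\hbar]]$, so the usual PBW theorem over that ring applies. Therefore $\qtar$ is flat if and only if $\U^+$ is.

\subsection{Wheel conditions}
Let $X=I\times\C^\times$. We regard $(i,z)$ as a variable $z$ of \emph{colour} $i$. The ring $\Lambda_n$ of symmetric regular functions on $X^n$ is the product of the rings $\Lambda_{\mathbf n}$ with $\mathbf n=(n_i)$ and $\sum n_i=n$. Here $\Lambda_{\mathbf n}$ consists of the Laurent polynomials in $n_i$ variables of each colour $i$ that are symmetric in each colour. The group $\Z_N$ acts on $X$ by $(i,z)\mapsto(\mu(i),\xi z)$. Let $\Lambda_n^\mu\subset\Lambda_n$ consist of the $\Z_N^n$-invariant functions, and let $\Tr:\Lambda_n\to\Lambda_n^\mu$ be the sum over $\Z_N^n$.

Draw an \emph{arrow} $(i,z)\to(j,w)$ if $a_{ij}\neq0$ and $z=q^{b_{ij}}w$. For $(i,j)\in\mathbb E$, an \emph{$(i,j)$-wheel} is the oriented cycle
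\[
(i,q_i^{-a_{ij}}w)\to(i,q_i^{-a_{ij}-2}w)\to\dots\to(i,q_i^{a_{ij}}w)\to(j,w)\to(i,q_i^{-a_{ij}}w).
\]
For $\E\subset\mathbb E$, let $\W_\hbar^\E\subset\Lambda_n[[\hbar]]$ be the ideal of functions that vanish whenever some of their arguments form an $(i,j)$-wheel with $(i,j)\in\E$. Define $\W_0^\E\subset\Lambda_n$ in the same way with $q=1$: its elements vanish when $1-a_{ij}$ variables of colour $i$ equal one of colour $j$.

\begin{lem}\label{lem:trace}
Let a finite group $G$ act on an affine variety $Y$, and let $\psi\in\C[Y]$. The functions $\sum_{g}g(\psi f)$, $f\in\C[Y]$, form an ideal of $\C[Y]^G$ whose zero set contains no point $y$ with $\psi(y)\ne0$.
\end{lem}
\begin{proof}
Take $f$ equal to $1$ at $y$ and to $0$ on the rest of $Gy$.
\end{proof}

The passage from untwisted to twisted functions uses the element
\[\chi=\prod_{a\ne b}\prod_{k=1}^{N-1}\big(z_a-\xi^kq^{b_{i_a\mu^k(i_b)}}z_b\big)\in\Lambda_n[[\hbar]],\]
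where $i_a$ is the colour of $z_a$.

\begin{lem}\label{lem:chi}
If $\E$ is $\mu$-stable and $P\in\W_\hbar^\E$, then $\Tr(\chi P)\in\W_\hbar^\E$.
\end{lem}
\begin{proof}
Translate the points of a wheel by elements $k_a\in\Z_N$. If the $k_a$ are all equal, the result is a wheel and $P$ vanishes. Otherwise some arrow $a\to b$ has $k_a\ne k_b$, and the factor of $\chi$ indexed by $(a,b,k_a-k_b)$ vanishes.
\end{proof}

\section{Affine quantum Serre relations}\label{sec:serre}
In this section we show that the Serre relations are dual to the wheel conditions, and we prove the relations (Q11). Condition \eqref{D} is not assumed.

\subsection{A delta function identity}
Choose a representative in each orbit of $I$, and order these representatives. For representatives $i<j$ put
\[
\omega_{ii}(z,w)=\frac{z^{d_i}-w^{d_i}}{F_{ii}(z,w)},\qquad
\omega_{ij}(z,w)=\frac1{F_{ij}(z,w)},\qquad
\omega_{ji}(w,z)=\frac1{G_{ij}(z,w)}.
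\]
Since $F_{ij}$ and $G_{ij}$ are polynomials in $z^{d_i}$ and $w^{d_j}$, these formulas extend uniquely to a $\Z_N^2$-invariant rational function on $X^2$. For all $i,j\in I$,
\begin{equation}\label{eq:omega}
F_{ij}(z,w)\omega_{ij}(z,w)=G_{ij}(z,w)\omega_{ji}(w,z)\quad\text{is a polynomial,}
\end{equation}
and it is a root of unity if $j\notin\CO(i)$. Put
\[\Omega_{i_1\dots i_n}(z_1,\dots,z_n)=\iota_{z_1,\dots,z_n}\prod_{a<b}\omega_{i_ai_b}(z_a,z_b).\]
For $(i,j)\in\mathbb E$, let $\CS_{ij}$ be the scalar series obtained from the left side of the Serre relation by replacing each product of currents with the corresponding $\Omega$. In (Q9) we also write $w$ for $z_3$. For a line $\ell$ given by $z_a=t_aw$, put $\delta_\ell=\prod_a\delta(z_a/t_aw)$, the product being over the variables other than $w$.

\begin{prop}\label{prop:delta}
We have $\CS_{ij}=w^e\sum_\ell c_\ell\delta_\ell$ with $e\in\Z$ and all $c_\ell\in K^\times$. The sum is over the lines along which the arguments form, up to order and the action of $\Z_N$ on each of them, an $(i,j')$-wheel with $j'\in\CO(j)$.
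\end{prop}

For $\mu=\mathrm{id}$, an identity of this kind is due to Enriquez \cite{E1}. We use the following lemma; the device of breaking oriented cycles also appears in \cite{N1}.

For $1\le a\ne b\le n$, let $f_{ab}$ be, up to a nonzero scalar, a product of distinct forms $z_a-cz_b$ with $c\in K^\times$. For an ordering $\sigma$ of $\{1,\dots,n\}$, let $\sigma^*$ be the reverse ordering, and let $f_\sigma$ be the product of the $f_{ab}$ with $a$ before $b$. To $t\in(\overline K^\times)^n$ attach the graph with an edge $a\to b$ whenever $f_{ab}(t)=0$. Let $Z$ be the set of points whose graph has an oriented cycle.

\begin{lem}\label{lem:cycle}
Assume that every oriented cycle in these graphs passes through all $n$ vertices. If polynomials $c_\sigma$ satisfy $\sum_\sigma c_\sigma f_{\sigma^*}=0$, then $\CS=\sum_\sigma c_\sigma\iota_\sigma f_\sigma^{-1}$ is killed by every Laurent polynomial vanishing on $Z$.
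\end{lem}
\begin{proof}
The denominator of $f_{\tau^*}/f_\sigma=f_{\sigma^*}/f_\tau$ involves only pairs on which $\sigma$ and $\tau$ agree. Hence $f_{\tau^*}\CS=(\sum_\sigma c_\sigma f_{\sigma^*})\iota_\tau f_\tau^{-1}=0$ for all $\tau$. It remains to check, locally at each $t$, that the ideal generated by the $f_\tau$ contains that of $Z$.

If $t\notin Z$, order the vertices so that all edges point backwards. Then $f_\tau(t)\ne0$. If $t\in Z$, its graph is a single $n$-cycle, because a further edge would create a shorter cycle. For each edge $a\to b$, order the vertices so that the other edges point backwards. Then $f_\tau$ is $f_{ab}$ times a local unit. These $n$ elements generate the local ideal of the line through $t$.
\end{proof}

In this situation $Z$ is a finite disjoint union of punctured lines. So if $\CS$ is homogeneous, the Chinese remainder theorem gives $\CS=w^e\sum_{\ell\subset Z}c_\ell\delta_\ell$, where $w=z_n$.

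\begin{proof}[Proof of Proposition \ref{prop:delta}]
Let first $(i,j)\in\mathbb I$. Put $Z_a=z_a^D$, $W=w^D$, $v=q_i^D$ and
\[f_{ab}=Z_a-v^2Z_b,\qquad f_{a,m+1}=Z_a-v^{a_{ij}}W,\qquad f_{m+1,a}=v^{a_{ij}}Z_a-W\qquad(a,b\le m).\]
For the ordering $(\sigma(1),\dots,\sigma(r),m+1,\sigma(r+1),\dots,\sigma(m))$ take the coefficient $\sgn(\sigma)(-1)^r\binom mr_v$, and let $\CS$ be the resulting series. The hypothesis $\sum c_\sigma f_{\sigma^*}=0$ is Jing's identity \cite{J}:
\[
\sum_{\sigma,r}\sgn(\sigma)(-1)^r\binom mr_v\prod_{a<b}(Z_{\sigma(b)}-v^2Z_{\sigma(a)})\prod_{a\le r}(v^{1-m}Z_{\sigma(a)}-W)\prod_{b>r}(Z_{\sigma(b)}-v^{1-m}W)=0.
\]
Since $v$ is not a root of unity, every cycle passes through $m+1$. If it has $k$ further vertices, then $2a_{ij}+2(k-1)=0$, so $k=m$. Thus Lemma \ref{lem:cycle} applies. Up to permutation, the lines of $Z$ are
\begin{equation}\label{eq:lines}
z_a=\zeta_aq_i^{-a_{ij}-2(a-1)}w,\qquad\zeta_a^D=1.
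\end{equation}
Permutations of the $z_a$ and their rescalings by $D$-th roots of unity act transitively on these lines and preserve $\CS$ up to sign. Moreover,
\[\prod_{a<b}(Z_a-Z_b)\,\CS^\circ=m!\prod_a(\iota_{w,z_a}-\iota_{z_a,w})\frac1{Z_a-W}\ne0.\]
So each line occurs in $\CS$ with a nonzero coefficient.

Now consider the symmetric polynomial
\[\theta(z,w)=\frac{(q_i^{2D}z^D-w^D)(z^D-q_i^{2D}w^D)}{(q_i^{2d_i}z^{d_i}-w^{d_i})(z^{d_i}-q_i^{2d_i}w^{d_i})}.\]
We have $p_{ij}\omega_{ii}=\theta\cdot(z^{d_i}-w^{d_i})/(z^D-v^2w^D)$. Together with \eqref{eq:omega}, this shows that, up to a root of unity,
\[\CS_{ij}=\prod_{a<b}\theta(z_a,z_b)(z_a^{d_i}-z_b^{d_i})\prod_a\bar F_{ij}(z_a,w)\bar G_{ij}(z_a,w)\cdot\CS.\]
The prefactor is nonzero on \eqref{eq:lines} exactly when all $\zeta_a^{d_i}$ are equal and $\zeta_1,\zeta_m\in\{\xi^k\mid k\in\Gamma_{ij}\}$. Since $\Gamma_{ij}+N_i=\Gamma_{ij}$, this says that the line is a translate of an $(i,\mu^k(j))$-wheel with $k\in\Gamma_{ij}$; here we use (LC2). This proves the assertion for (Q10).

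For (Q9), put $Z_a=z_a^{d_i}$, $f_{ab}=F_{ii}(z_a,z_b)$ and $c_\sigma=\sgn(\sigma)p_i(z_{\sigma(1)},z_{\sigma(2)},z_{\sigma(3)})$. Then $\CS_{ij}=\prod_{a<b}(Z_a-Z_b)\,\CS$. It is shown in the proof of \cite[Lemma 4.5]{CJKT} that
\[f_{31}f_{32}\,p_i(z_1,z_2,z_3)-f_{31}f_{23}\,p_i(z_1,z_3,z_2)+f_{13}f_{23}\,p_i(z_3,z_1,z_2)\]
is $f_{12}$ times a polynomial symmetric in $z_1,z_2$. Multiplying by $f_{21}$ and antisymmetrizing in $z_1,z_2$ gives $\sum c_\sigma f_{\sigma^*}=0$. There are no $2$-cycles. The $3$-cycles occur where $(Z_1:Z_2:Z_3)$ is a permutation of $(q_i^{d_i}:q_i^{-d_i}:-1)$, and these are the translates of the $(i,\mu^{N_i/2}(i))$-wheels. Again the symmetries of $\CS$ permute the lines transitively, and
\[(Z_1+Z_2)\CS_{ij}^\circ=(2Z_3-Z_1-Z_2)\prod_{a=1,2}(\iota_{z_a,z_3}-\iota_{z_3,z_a})\frac1{Z_a+Z_3}\ne0.\qedhere\]
\end{proof}

\subsection{Restricted modules}
A module $M$ is \emph{restricted} if it is topologically free and $x^\pm_{i,n}v\to0$ as $n\to+\infty$ for all $v\in M$. Suppose that (Q0) and (Q8) hold on $M$. Then the series
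\begin{equation}\label{eq:Fprod}
\prod_{a<b}F_{i_ai_b}(z_a,z_b)\,x_{i_1}(z_1)\cdots x_{i_n}(z_n)v
\end{equation}
depends on the order of the currents only through a root of unity. Hence it is truncated below in all variables modulo each power of $\hbar$. It is skew-symmetric in the $d_i$-th powers of the variables of colour $i$, so we may divide it by the polynomials \eqref{eq:omega}. We obtain
\[x_{i_1}(z_1)\cdots x_{i_n}(z_n)=\Omega_{i_1\dots i_n}\cdot{:}x_{i_1}(z_1)\cdots x_{i_n}(z_n){:}\,,\]
where the last factor is symmetric, $\Z_N^n$-invariant and truncated in the same sense. Up to a constant it is the normal ordered product of \cite[Definition 5.7]{CJKT}. The next result is \cite[Theorems 5.17 and 6.2]{CJKT} without (LC3).

\begin{thm}\label{thm:restricted}
\textup{(1)} The relations \textup{(Q9)} and \textup{(Q10)} hold on $M$ if and only if
\[{:}x_i^\pm(q_i^{a_{ij}}w)x_i^\pm(q_i^{a_{ij}+2}w)\cdots x_i^\pm(q_i^{-a_{ij}}w)x_j^\pm(w){:}=0\qquad\text{for all }(i,j)\in\mathbb E.\]
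\textup{(2)} Restricted $\qtar$-modules form a monoidal category under $\widehat\otimes$, where $\check{\mathfrak h},c,d$ are primitive and, with $c_1=c\otimes1$ and $c_2=1\otimes c$,
\begin{align*}
\Delta x_i^+(z)&=x_i^+(z)\otimes1+\phi_i^-(zq^{c_1/2})\otimes x_i^+(zq^{c_1}),\\
\Delta x_i^-(z)&=1\otimes x_i^-(z)+x_i^-(zq^{c_2})\otimes\phi_i^+(zq^{c_2/2}),\\
\Delta\phi_i^\pm(z)&=\phi_i^\pm(zq^{\pm c_2/2})\otimes\phi_i^\pm(zq^{\mp c_1/2}).
\end{align*}
\end{thm}
\begin{proof}
The left side of a Serre relation is $\CS_{ij}$ times a normal ordered product. Since $M$ is torsion-free, (1) follows from Proposition \ref{prop:delta}.

For (2), the compatibility of $\Delta$ with (Q0)--(Q8), and the associativity and unit constraints, are direct checks in which (LC3) plays no part \cite[Section 6.1]{CJKT}. The polynomials \eqref{eq:omega} do not vanish on a wheel. So by (1) we must show that \eqref{eq:Fprod} vanishes on a wheel in the tensor product.

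Expand \eqref{eq:Fprod} as a sum over the set $T$ of currents sent to the second factor, and move the $\phi^-$ to the left by (Q6). Up to an invertible central element, the term of $T$ is the product of
\[\prod_{a\in T,\,b\notin T}F_{i_ai_b}(z_a,z_b)\prod_{a\in T}\phi^-_{i_a}(z_aq^{c_1/2})\]
with one series of the form \eqref{eq:Fprod} in each tensor factor. If $T$ is proper and nonempty, some arrow of the wheel leaves $T$, so the term vanishes. The two remaining terms vanish by (1). For $x^-$ one moves the $\phi^+$ to the right by (Q5).
\end{proof}

\subsection{A pairing}\label{subsec:pairing}
Let $\F_n\subset\F$ be spanned by the words of length $n$. The ring $\Lambda_n^\mu$ acts on $\F_n$ by multiplying the series $x_{i_1}(z_1)\cdots x_{i_n}(z_n)$. This identifies $\F_n$ with the finitely generated module $\C[(X/\Z_N)^n]$. Hence all $\Lambda_n^\mu[[\hbar]]$-submodules of $\F_n[[\hbar]]$ are closed. For $P\in\Lambda_n^\mu[[\hbar]]$, define an $R$-valued functional on $\F[[\hbar]]$, zero in lengths other than $n$, by
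\[\langle P,x_{i_1}(z_1)\cdots x_{i_n}(z_n)\rangle=P\big((i_1,z_1),\dots,(i_n,z_n)\big)\,\Omega_{i_1\dots i_n}.\]

Call $\E\subset\mathbb E$ \emph{saturated} if it is a union of sets $\mathbb E\cap(\CO(i)\times\CO(j))$. For such $\E$, let $J^\E\subset\F[[\hbar]]$ be the closed ideal generated by (Q8) and the Serre relations of $\E$. Its part of length $n$ is a $\Lambda_n^\mu[[\hbar]]$-submodule. Therefore $J^{\E_1}+J^{\E_2}=J^{\E_1\cup\E_2}$ in each length.

Modulo $\hbar$, (Q8) reads $F_{ij}^\circ[x_i(z),x_j(w)]=0$. A skew-symmetric series in $z^{d_i},w^{d_i}$ that is killed by $z^{d_i}-w^{d_i}$ is zero. So (Q8) becomes
\begin{equation}\label{eq:L6}
\nu_{ij}(z,w)[x_i(z),x_j(w)]=0,\qquad\text{where }\nu_{ij}(z,w)=\nu_{ji}(w,z)=1/\omega_{ij}^\circ(z,w).
\end{equation}
Here $\nu_{ij}$ is a polynomial dividing $z^N-w^N$, it vanishes at $z=w$ exactly when $a_{ij}<0$, and $\nu_{ii}=(z^{d_i}+w^{d_i})^{s_i-1}$. Given \eqref{eq:L6}, the relations (Q9) and (Q10) become (cf.\ \cite[Definition 7.1]{CJKT})
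\begin{gather}
\sum_{\sigma\in S_2}p_i^\circ(z_{\sigma(1)},z_{\sigma(2)},z_3)[x_i(z_{\sigma(1)}),[x_i(z_{\sigma(2)}),x_i(z_3)]]=0,\label{eq:L7}\\
p_{ij,0}^\circ\,Y_{ij}=0,\qquad\text{where }Y_{ij}=[x_i(z_1),\dots,[x_i(z_{1-a_{ij}}),x_j(w)]\cdots].\label{eq:L8}
\end{gather}
Multiplying \eqref{eq:L7} by $\nu_{ii}(z_1,z_2)$ and writing $Z_a=z_a^{d_i}$, we get
\begin{equation}\label{eq:L7'}
(Z_1+Z_2)(2Z_3-Z_1-Z_2)[x_i(z_1),[x_i(z_2),x_i(z_3)]]=0.
\end{equation}
For $j=\mu^{N_i/2}(i)$ we have $x_j(w)=x_i(z_3)$ with $Z_3=-w^{d_i}$. So in both cases the Serre relation implies:
\begin{equation}\label{eq:diag}
\text{$Y_{ij}$ is killed by a homogeneous polynomial that is nonzero at $(1,\dots,1)$.}
\end{equation}

\begin{prop}\label{prop:pairing}
Let $\E$ be saturated.
\begin{enumerate}
\item Every $P\in\W_\hbar^\E\cap\Lambda_n^\mu[[\hbar]]$ vanishes on $J^\E$.
\item If $y\in\F_n$ is not in $(J^\E)^\circ$, then $\langle P,y\rangle^\circ\ne0$ for some $P\in\W_0^\E\cap\Lambda_n^\mu$.
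\end{enumerate}
\end{prop}
\begin{proof}
(1) Multiply a defining relation on both sides by further currents. The factors of $\Omega$ involving the new variables are the same in all its terms, and their coefficients with respect to the new variables are Laurent polynomials in the old ones. So the assertion follows from \eqref{eq:omega} for (Q8), and from Proposition \ref{prop:delta} for the Serre relations.

(2) By the above, $\F/(J^\E)^\circ=\U(\n)$ for a Lie algebra $\n$, graded by $\deg x_{i,s}=s$. By the PBW theorem, $y$ has nonzero image in $V=\U(\n)/\U(\n)\n_{\ge k}$ for some $k>0$. Each vector of $V$ is killed by $x_{i,s}$ for $s\gg0$, as one sees by commuting $x_{i,s}$ to the right. Choose a homogeneous functional $\varphi$ on $V$ with $\varphi(y)\ne0$, and put
\[P=\prod_{a<b}\nu_{i_ai_b}(z_a,z_b)\,\varphi\big(x_{i_1}(z_1)\cdots x_{i_n}(z_n)\big).\]
This series is $\Z_N^n$-invariant, and it is symmetric by \eqref{eq:L6}. It is truncated below in the last variable, hence in all of them. Being homogeneous for each choice of colours, it lies in $\Lambda_n^\mu$. Dividing in the field $\C((z_1))\cdots((z_n))$ gives $\varphi=\langle P,\cdot\rangle^\circ$ on $\F_n$.

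Let $(i,j)\in\E$. Apply $\varphi$ to a product of currents times $Y_{ij}$. Multiply by the polynomials $\nu$ of all pairs of variables, omitting the factors $z_a-w$ for the variables $z_a$ of $Y_{ij}$. The result is $P\prod_az_a^{-1}\delta(w/z_a)$. By \eqref{eq:diag}, $P$ vanishes when all these $z_a$ equal $w$. Thus $P\in\W_0^\E$.
\end{proof}

\subsection{On the relations (Q11)}
Put $\check a_{ij}=s_i\sum_{p\in\CO(i)}a_{pj}$ and $\check q_i=q_i^{d_i/s_i}$.

\begin{thm}\label{thm:q11}
Let $\check a_{ij}<0$ and $\check m=1-\check a_{ij}$. Then in $\qtar$ we have
\begin{equation}\tag{Q11}
\operatorname{Sym}_z\sum_{r=0}^{\check m}(-1)^r\binom{\check m}r_{\check q_i}x_i^\pm(z_1)\cdots x_i^\pm(z_r)x_j^\pm(w)x_i^\pm(z_{r+1})\cdots x_i^\pm(z_{\check m})=0.
\end{equation}
\end{thm}

We use the familiar principle that integrability forces Serre relations (cf.\ \cite[Appendix B]{KMPY}).

\begin{lem}\label{lem:nilp}
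The derivation $\ad x_{i,0}$ is locally nilpotent on $\U^+/\hbar\,\U^+=\U(\n)$.
\end{lem}
\begin{proof}
The Lie algebra $\mathfrak l$ generated by the $x_{i,s}$, $s\in\Z$, satisfies $[\mathfrak l,[\mathfrak l,\mathfrak l]]=0$. This is clear from \eqref{eq:L6} if $s_i=1$. If $s_i=2$, the commutator in \eqref{eq:L7'} is also killed by $Z_2+Z_3$, by $(Z_1+Z_2)(Z_1+Z_3)$, and by the polynomial in \eqref{eq:L7'} with $Z_2,Z_3$ exchanged. These four polynomials have no common zero on the torus.

It remains to treat $x_j(w)$ for $j\notin\CO(i)$. For $p\in\CO(i)$, the series $Y_{pj}$ satisfies \eqref{eq:diag}; if $a_{pj}=0$ this follows from \eqref{eq:L6}. By \eqref{eq:L6} and induction on the number of brackets, it is also killed by each $(z_a^N-w^N)^k$ for some $k$. Lemma \ref{lem:trace} provides a Laurent polynomial $\eta(u)$, divisible by $((u^N-1)/(u-1))^k$, with $\sum_{s\in\Z_N}\eta(\xi^su)=1$.

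Let $e_p\in\mathfrak l\otimes\C[w^{\pm1}]$ be the constant term in $z$ of $\eta(z/w)x_p(z)$. It acts on $\n[[w^{\pm1}]]$, and $\sum_{s\in\Z_N}e_{\mu^s(i)}=x_{i,0}$. The series $\prod_a\eta(z_a/w)Y_{pj}$ is killed by all $(z_a-w)^k$, so it is zero by \eqref{eq:diag}. Hence $e_p^{1-a_{pj}}x_j(w)=0$.

The $e_p$ and the central elements $[e_p,e_{p'}]$ span a nilpotent Lie algebra $\mathfrak e$. Each $e_p$ is locally nilpotent on $V=\U(\mathfrak e)x_j(w)$. So is $e_{p'}+[e_p,e_{p'}]=\exp(e_p)e_{p'}\exp(-e_p)$, which commutes with $e_{p'}$, and therefore so is $[e_p,e_{p'}]$. By the PBW theorem $V$ is finite-dimensional, and by Lie's theorem $x_{i,0}$ is nilpotent on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q11}]
By Theorem \ref{thm:known} it suffices to treat $x^+$. The elements $E=x_{i,0}^+$, $T=q^{h_{i,0}}$ and a unit multiple $F$ of $x_{i,0}^-$ satisfy the relations of $U_{\check q_i}(\mathfrak{sl}_2)$. Consider the adjoint action $E\cdot y=Ey-TyT^{-1}E$, $F\cdot y=[F,y]T$. If $F\cdot y=0$ and $TyT^{-1}=\check q_i^{\,s}y$, then
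\[FE^k\cdot y=-[k]_{\check q_i}[s+k-1]_{\check q_i}E^{k-1}\cdot y.\]
This applies to $x_{j,0}$ with $s=\check a_{ij}$. So it applies to $S=E^{\check m}\cdot x_{j,0}$ with $s=2-\check a_{ij}>0$. Hence $F^kE^k\cdot S$ is a unit multiple of $S$ for every $k$.

The action of $E$ preserves $\U^+$ and reduces to $\ad x_{i,0}$. Applying Lemma \ref{lem:nilp} repeatedly, we find for each $t$ a $k$ with $E^k\cdot S\in\hbar^t\U^+$. Therefore $S\in\bigcap_t\hbar^t\qtar=0$.

The constant term of the left side of (Q11) is $\pm\check m!\,S$. That series is symmetric in the $z_a$, so all its coefficients are obtained from the constant term by the action of $\Lambda_{\check m+1}^\mu$. Hence they all vanish.
\end{proof}

\begin{coro}
With the same notation,
\[\sum_{\sigma\in S_{\check m}}\sum_{r=0}^{\check m}\sgn(\sigma)(-1)^r\binom{\check m}r_{\check q_i}\prod_{a<b}G_{ii}(z_{\sigma(a)},z_{\sigma(b)})\prod_{a\le r}G_{ij}(z_{\sigma(a)},w)\prod_{b>r}F_{ij}(z_{\sigma(b)},w)=0.\]
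\end{coro}
\begin{proof}
The polynomial $\prod_{a\ne b}F_{ii}(z_a,z_b)\prod_aF_{ij}(z_a,w)G_{ij}(z_a,w)$ defines an invariant function that vanishes on all wheels. Pair it with (Q11) and cancel $\prod_{a<b}(z_a^{d_i}-z_b^{d_i})$.
\end{proof}

\section{Flatness and quantization of EALAs}\label{sec:flat}
In this section we prove Theorem \ref{thm:main}. The following result, in which $\mu$ does not appear, will be proved in Section \ref{sec:lift}.

\begin{thm}\label{thm:lift}
If \eqref{D} holds, then the reduction map $\W_\hbar^\E\to\W_0^\E$ is surjective for every $\E\subset\mathbb E$.
\end{thm}

\subsection{Sufficiency of (D)}
Assume \eqref{D}. Each $\Z_N^n$-orbit in $X^n$ contains a point where $z_a^N=z_b^N$ implies $z_a=z_b$, and $\chi^\circ$ is nonzero there. Lemma \ref{lem:trace} for the group $S_n\ltimes\Z_N^n$ therefore gives $f\in\Lambda_n$ with $\Tr(\chi^\circ f)=1$.

Let $P\in\W_0^{\mathbb E}\cap\Lambda_n^\mu$, and let $\tilde P\in\W_\hbar^{\mathbb E}$ be a lift. Then $\Tr(\chi f\tilde P)$ is an invariant lift of $P$, and it lies in $\W_\hbar^{\mathbb E}$ by Lemma \ref{lem:chi}. By Proposition \ref{prop:pairing}, every $y\in\U^+\setminus\hbar\,\U^+$ is therefore sent to a unit by some $R$-linear map $\U^+\to R$. So $\hbar^ky\ne0$ for all $k$. Every nonzero element of $\U^+$ has the form $\hbar^ky$ with such a $y$. Hence $\U^+$ is flat, and so is $\qtar$.\qed

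\begin{coro}\label{coro:pbw}
Assume \eqref{D}. The ordered monomials in any lift of an ordered basis of $\hat\g_\mu$ form a topological basis of $\qtar$. If $\g$ is affine and not of type $A_1^{(1)}$, then $\qtar\cong\U(\hat{\mathfrak t}(\g,\mu))[[\hbar]]$ as an $R$-module.
\end{coro}

\subsection{Necessity of (D)}
Suppose that $m=-a_{ij}<l=-a_{ji}$ and $g=\gcd(m,l)<m$. Then $j\notin\CO(i)$ by (LC1). Put
\[\E_2=\mathbb E\cap(\CO(j)\times\CO(i)),\qquad\E_1=\mathbb E\setminus\E_2,\qquad J_s=J^{\E_s}.\]
We work in length $n=m+l+2$. Let $\Lambda_{\mathbf n}$ be the component with variables $z_0,\dots,z_m$ of colour $i$ and $w_0,\dots,w_l$ of colour $j$. We shall find an element of $J_1^\circ\cap J_2^\circ$ that does not lift to $J_1\cap J_2$.

For $P\in\Lambda_n^\mu$, let $\varepsilon(P)\in\C[u^{\pm1}]$ be the coefficient of $t^m$ in $P(u,\dots,u;u+t,\dots,u+t)$. This expression is divisible by $t^{l+1}$ if $P\in\W_0^{\E_1}$, and by $t^{m+1}$ if $P\in\W_0^{\E_2}$. So $\varepsilon(P)=0$ in both cases.

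\begin{lem}\label{lem:y}
There is a series $y(u)\in\F_n[[u^{\pm1}]]$ with $\langle P,y(u)\rangle^\circ=\varepsilon(P)$ for all $P\in\Lambda_n^\mu$.
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $(l+1)$-th root of unity. The numbers $u+(1-\zeta^b)t$, $0\le b\le l$, are the roots in $s$ of $(s-u-t)^{l+1}-(-t)^{l+1}$. By the symmetry of $P$, and since $m\le l$, $\varepsilon(P)$ is also the coefficient of $t^m$ in
\[P\big(u,\dots,u;\,u,u+(1-\zeta)t,\dots,u+(1-\zeta^l)t\big).\]
Thus it is a fixed linear combination of the Taylor coefficients of order $m$ of $P(u,\dots,u;u,w_1,\dots,w_l)$ at $w_1=\dots=w_l=u$.

Multiply the commutator
\[[x_j(w_1),\dots,[x_j(w_l),[x_i(z_0),\dots,[x_i(z_m),x_j(u)]\cdots]\]
by the polynomials $\nu$ of all pairs of variables, omitting the factors $z_a-u$ and $z_a-w_b$. Take residues in the $z_a$. The pairing of the result with $P$ is
\[P(u,\dots,u;u,w_1,\dots,w_l)\prod_{b=1}^l(\iota_{w_b,u}-\iota_{u,w_b})(u-w_b)^{-m-1}.\]
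Its residues against monomials in the $w_b-u$ give all the required Taylor coefficients.
\end{proof}

Put $U=\sum_az_a/[m+1]_{q_i}$ and $V=\sum_bw_b/[l+1]_{q_j}$.

\begin{lem}\label{lem:H}
There are $k,k'\ge0$ and $H\in\Lambda_{\mathbf n}[[\hbar]]$ such that $H^\circ=\big(V^{k'}(U-V)^{g+1}\big)^\circ$ and $\hbar^kH\in\W_\hbar^{\E_1}+\W_\hbar^{\E_2}$.
\end{lem}
\begin{proof}
The ideal $\W_\hbar^{\E_1}$ contains $\prod_b(U-w_b)$. It also contains $f(z_0,\dots,z_m)-f(q_i^mU,q_i^{m-2}U,\dots,q_i^{-m}U)$ for every symmetric polynomial $f$. The same holds for $\W_\hbar^{\E_2}$ with the colours exchanged. So, with $e=r_im=r_jl$, the sum of the two ideals contains
\[\prod_{s=0}^l(U-q^{e-2sr_j}V)\qquad\text{and}\qquad\prod_{s=0}^m(U-q^{e-2sr_i}V).\]
These forms have $e/\operatorname{lcm}(r_i,r_j)+1=g+1$ common linear factors. Apply Euclid's algorithm in $K[U/V]$ and clear denominators.
\end{proof}

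Assume now that $\U^+$ is flat, and let $y$ be a coefficient of $y(u)$. By Proposition \ref{prop:pairing}(2), $y$ has lifts $y_1\in J_1$ and $y_2\in J_2$ of length $n$. By flatness, $(y_1-y_2)/\hbar$ lies in $J^{\mathbb E}$, so it equals $y_1'-y_2'$ with $y_s'\in J_s$. Then $y_1-\hbar y_1'=y_2-\hbar y_2'$ is a lift of $y$ in $J_1\cap J_2$.

By Lemmas \ref{lem:chi} and \ref{lem:H} and Proposition \ref{prop:pairing}(1), this lift is killed by $\Tr(\chi Hf)$ for every $f\in\Lambda_{\mathbf n}[[\hbar]]$. Hence $\varepsilon(\Tr(\chi Hf)^\circ)=0$. Take
\[f=(U-V)^{m-g-1}\prod_s\Big(\frac{s^N-1}{s-1}\Big)^{m+1},\]
where $s$ runs over all $n$ variables. At $u=1$ only the identity term of the trace contributes to $\varepsilon$. Its contribution is nonzero, because $\chi^\circ(1,\dots,1)\ne0$ and $(U-V)^\circ=-t$. This contradiction completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:lift}}\label{sec:lift}
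In this section we assume \eqref{D} and work in one component $\hat\Lambda=\Lambda_{\mathbf n}[[\hbar]]$. This ring is noetherian, and $\hbar$ lies in its Jacobson radical.

\subsection{Specialization to strings}
Let $\la=(\la^i)_{i\in I}$ be a tuple of partitions of the numbers $n_i$. Index all its parts by $s=1,\dots,\ell(\la)$, and let part $s$ have colour $i_s$ and size $\la_s$. We write $\unlhd$ for the dominance order taken colour by colour. Let $\Aut\la$ be the group permuting parts of equal colour and size, and put
\[B_\la=\C[u_1^{\pm1},\dots,u_{\ell(\la)}^{\pm1}]^{\Aut\la}[[\hbar]].\]
This is a regular domain whose maximal ideals all have height $\ell(\la)+1$.

Put $\langle a\rangle=\{a-1,a-3,\dots,1-a\}$, which is empty for $a\le0$. Define $\rho_\la:\hat\Lambda\to B_\la$ by specializing the variables to the \emph{strings} $\{(i_s,q_{i_s}^ku_s)\mid k\in\langle\la_s\rangle\}$. Through this map $B_\la$ is a finite $\hat\Lambda$-module.

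For parts $s,t$ with colours $(i,j)\in\mathbb E$, put
\[\pi_{st}=\prod_{k\in\langle\la_s+a_{ij}\rangle}\ \prod_{k'\in\langle\la_t\rangle}(q_i^ku_s-q_j^{k'}u_t).\]

\begin{lem}\label{lem:nested}
One of $\pi_{st}$ and $\pi_{ts}$ divides the other.
\end{lem}
\begin{proof}
We may assume that neither is $1$, and by \eqref{D} that $r_i\mid r_j$. Put $e=-b_{ij}$, $\alpha=r_i\la_s$, $\beta=r_j\la_t$ and $\{k\}=v^k-v^{-k}$. Record each root $u_s/u_t=q^k$ by the monomial $v^k$. Then the roots of $\pi_{st}$ minus those of $\pi_{ts}$ are recorded by
\[\frac{\{\alpha-e\}\{\beta\}-\{\alpha\}\{\beta-e\}}{\{r_i\}\{r_j\}}=\frac{\{e\}}{\{r_j\}}\cdot\frac{\{\alpha-\beta\}}{\{r_i\}}.\]
Since $r_j\mid e$ and $r_i\mid\alpha-\beta$, all nonzero coefficients of this Laurent polynomial have the same sign.
\end{proof}

Let $\Pi_\la^\E\in B_\la$ be the least common multiple of the $\pi_{st}$ with $(i_s,i_t)\in\E$. The linear factors are prime in $\C[u_1^{\pm1},\dots,u_{\ell(\la)}^{\pm1}][[\hbar]]$, so
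\begin{equation}\label{eq:lcm}
\Pi_\la^{\E_1}B_\la\cap\Pi_\la^{\E_2}B_\la=\Pi_\la^{\E_1\cup\E_2}B_\la.
\end{equation}
By Lemma \ref{lem:nested}, $(\Pi_\la^\E)^\circ$ is the least common multiple of the corresponding $\pi_{st}^\circ$.

For a lower set $\Sigma$ of the dominance order, put
\[\G_\Sigma=\{P\in\hat\Lambda\mid\rho_\gamma P=0\text{ for all }\gamma\notin\Sigma\}.\]
We write $\G_\la$ when $\Sigma=\{\gamma\mid\gamma\unlhd\la\}$.

Elements of $\G_\la$ are given by a symmetrization of Hall-Littlewood type. A \emph{filling} assigns a \emph{column} $c(z)\ge1$ to each variable $z$, so that the number of variables of colour $i$ in column $c$ is the number of parts of $\la^i$ of size at least $c$. Let $\kappa$ be a function, Laurent polynomial modulo each power of $\hbar$, that is symmetric in the variables of each colour and column. Put
\[E_\la(\kappa)=\sum_{\text{fillings}}\kappa\prod_{c(z)=c(z')}(z-q_i^2z')\prod_{c(z)>c(z')}\frac{z-q_i^2z'}{z-z'}.\]
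The products run over ordered pairs of distinct variables of the same colour $i$. The simple poles cancel by symmetry, so $E_\la(\kappa)\in\hat\Lambda$. When we specialize to strings or to a wheel,
\begin{equation}\label{eq:increase}
\text{a term vanishes unless $c(z)<c(z')$ for every arrow $z\to z'$ within one colour.}
\end{equation}

In a surviving term of $\rho_\gamma E_\la(\kappa)$, each string therefore uses distinct columns. Counting the variables in the first $k$ columns gives $\sum_s\min(k,\la^i_s)\le\sum_s\min(k,\gamma^i_s)$ for all $k$ and $i$, that is, $\gamma\unlhd\la$. For $\gamma=\la$ only one filling survives, the one that puts $q_{i_s}^{\la_s+1-2c}u_s$ in column $c$. Let $\kappa|_\la$ be the corresponding value of $\kappa$. Then
\begin{equation}\label{eq:E}
E_\la(\kappa)\in\G_\la,\qquad\rho_\la E_\la(\kappa)=\Delta_\la\cdot\kappa|_\la,\qquad\text{where }\Delta_\la=\rho_\la E_\la(1).
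\end{equation}
Two variables of one string lying $k$ columns apart contribute $(k+1)/k$ to $\Delta_\la^\circ$. So, up to a nonzero constant,
\[\Delta_\la^\circ=\prod_{s<t,\ i_s=i_t}(u_s-u_t)^{2\min(\la_s,\la_t)}.\]
The map $\kappa\mapsto\kappa|_\la$ is onto $B_\la$. Indeed, modulo $\hbar$, the differences of the power sums of consecutive columns give the power sums of the $u_s$ of a given colour and size.

We say that $(\E,\la)$ is \emph{good} if $\rho_\la(\G_\la\cap\W_\hbar^\E)\supset\Delta_\la\Pi_\la^\E B_\la$. The first step of the next proof is the classical estimate of \cite{FS}.

\begin{lem}\label{lem:span}
Let $\Sigma$ be a lower set such that $(\E,\la)$ is good for all $\la\in\Sigma$.
\begin{enumerate}
\item Every $P\in\W_0^\E$ with $\rho_\gamma^\circ P=0$ for all $\gamma\notin\Sigma$ lifts to $\G_\Sigma\cap\W_\hbar^\E$.
\item If $\la$ is maximal in $\Sigma$, then $\rho_\la(\G_\Sigma\cap\W_\hbar^\E)=\Delta_\la\Pi_\la^\E B_\la$.
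\end{enumerate}
\end{lem}
\begin{proof}
Order the tuples lexicographically, one colour after another. This order refines $\unlhd$. For $P\ne0$ as in (1), let $\la\in\Sigma$ be the largest tuple with $\rho_\la^\circ P\ne0$. We claim that $(\Delta_\la\Pi_\la^\E)^\circ$ divides $\rho_\la^\circ P$. Fix parts $s\ne t$, and specialize all variables except those of part $t$, which we call $w_1,\dots,w_{\la_t}$.

Suppose that $i_s=i_t$ and $\la_s\ge\la_t$. Setting $w_b=u_s$ gives a larger tuple, so $P$ vanishes there. The derivative in $w_b$ vanishes there too, since by symmetry it is $(\la_s+1)^{-1}$ times the derivative along $w_b=u_s$. Thus $\prod_b(u_s-w_b)^2$ divides the specialization.

Suppose that $(i,j)=(i_s,i_t)\in\E$ and $\la_s+a_{ij}>0$. Expand $P$ in the differences between the variables of part $s$ and $w_b$. It vanishes when any $1-a_{ij}$ of them vanish, so each monomial involves at least $\la_s+a_{ij}$ of them. Thus $\prod_b(u_s-w_b)^{\la_s+a_{ij}}$ divides the specialization. Setting all $w_b=u_t$ proves the claim.

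Let $M_\la=\{P'\in\G_\la\cap\W_\hbar^\E\mid\rho_\la P'\in\Delta_\la\Pi_\la^\E B_\la\}$. By the claim and goodness, subtracting an element of $M_\la^\circ$ from $P$ lowers $\la$ or gives zero. So $P$ lifts to $\sum_{\la\in\Sigma}M_\la$, which proves (1).

The ideal $\G_\Sigma\cap\W_\hbar^\E$ contains $P'$ whenever it contains $\hbar P'$. By the above and Nakayama's lemma it therefore equals $\sum_{\la\in\Sigma}M_\la$. This gives (2).
\end{proof}

\subsection{Two explicit cases}

\begin{lem}\label{lem:one}
If at most one pair of $\E$ consists of colours occurring in $\la$, then $(\E,\la)$ is good.
\end{lem}
\begin{proof}
If there is no such pair, use \eqref{eq:E}. If the pair is $(i,j)$, put $m=-a_{ij}$ and $\kappa=\prod(q_i^mz-w)$, where $w$ runs over the variables of colour $j$ and $z$ over those of colour $i$ with $c(z)>m$. By \eqref{eq:increase}, the point $(i,q_i^{-m}w)$ of a wheel lies in a column greater than $m$ in every surviving term. Hence $E_\la(\kappa\kappa')\in\W_\hbar^\E$ for all $\kappa'$. Finally, $\kappa|_\la=\Pi_\la^\E$.
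\end{proof}

For the second case we need a pattern. Let $h\ge l\ge1$. In the square $[1,h]^2$, give the label $\tau\in\{0,\dots,l\}$ to the cells $(t+\tau,\,t'+l-\tau)$ with $t,t'\in[1,h-l]$ and
\[t\le t'\ \text{ if }\tau=0,\qquad t=t'\ \text{ if }0<\tau<l,\qquad t\ge t'\ \text{ if }\tau=l.\]
Leave the other cells blank, and call the result $T_h$. For example, if $l=2$ and $h=3$, the labelled cells are $(1,3),(2,2),(3,1)$, with labels $0,1,2$.

Fix the second coordinate $c'$. Each $t\in[1,h-l]$ gives exactly one labelled cell $(t+\tau,c')$, with $\tau=\min(l,\max(0,l+t-c'))$. This $\tau$ is nondecreasing in $t$. Hence:
\begin{itemize}
\item[(T1)] the line with second coordinate $c'$ has $l$ blanks, the $p$-th being at position
\[p+\min\big(h-l,\max(0,c'+p-l-1)\big),\]
and each label equals the number of blanks before it.
\end{itemize}
Transposition preserves the pattern and replaces $\tau$ with $l-\tau$. Hence:
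\begin{itemize}
\item[(T2)] a line with fixed first coordinate has $l$ blanks, and a labelled cell preceded by $s$ blanks has label $l-s$.
\end{itemize}

\begin{lem}\label{lem:string}
Suppose that exactly two colours occur in $\la$ and that one of them has a single part. Then $(\E,\la)$ is good.
\end{lem}
\begin{proof}
Let the colours be $i$ and $j$. By Lemma \ref{lem:one} we may assume that $\E=\{(i,j),(j,i)\}$. By \eqref{D} we may assume that $r_j=kr_i$ with $k\in\Z$. Put $l=-a_{ji}$, so that $-a_{ij}=kl$.

If $\la^j=(b)$ with $b\le l$, or $\la^i=(a)$ with $a\le kl$, then one of the two pairs imposes no condition and contributes nothing to $\Pi_\la^\E$. In that case Lemma \ref{lem:one} applies. Two cases remain, and in each we define $h_1,\dots,h_k\ge l$:
\begin{itemize}
\item[(a)] $\la^j=(b)$ with $b>l$; put $h_\varrho=b$.
\item[(b)] $\la^i=(a)$ with $a>kl$; let $h_\varrho$ be the number of $c\in[1,a]$ with $c\equiv\varrho\pmod k$.
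\end{itemize}
In both cases $h_1\ge\dots\ge h_k\ge h_1-1$.

Write a column of colour $i$ as $c=\varrho+k(\bar c-1)$ with $1\le\varrho\le k$, and let $c'$ be a column of colour $j$. Give $(c,c')$ the label $l$ if $\bar c>h_\varrho$, which occurs only in case (a). Give it the label $0$ if $c'>h_\varrho$, which occurs only in case (b). Otherwise give it the label or blank of $(\bar c,c')$ in $T_{h_\varrho}$. Put
\[\kappa=\prod(z-q_j^{\,l-2\tau}w),\]
where the product is over the variables $z$ of colour $i$ and $w$ of colour $j$ for which $(c(z),c(w))$ has a label, and $\tau$ is that label. We check that every term allowed by \eqref{eq:increase} vanishes on both wheels.

A $(j,i)$-wheel consists of a variable $z$ in some column $c$ and of variables $w_s=q_j^{l-2s}z$ in columns $c_0'<\dots<c_l'$. The function $\kappa$ vanishes if some $(c,c_s')$ has label $l-s$. If $\bar c>h_\varrho$, this holds for $s=0$. Otherwise suppose it never holds. By (T2) and induction on $s$, $c_s'$ is at or beyond the $(s+1)$-th blank. This is impossible for $s=l$.

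An $(i,j)$-wheel consists of a variable $w$ in some column $c'$ and of variables $z_s=q_i^{kl-2s}w$ in columns $c_0<\dots<c_{kl}$. The function $\kappa$ vanishes if some $(c_{k\tau},c')$ has label $\tau$.

Let first $c'\le h_k$. By (T1), the position of the $p$-th blank of line $c'$ in $T_{h_\varrho}$ is nonincreasing in $\varrho$ and drops by at most $1$ in total. So these $k$ blanks form a run of $k$ consecutive columns $c$. There are $l$ runs, and each label equals the number of runs before it. If $\kappa$ did not vanish, then by induction on $\tau$ the column $c_{k\tau}$ would be at or beyond the start of the $(\tau+1)$-th run. This is impossible for $\tau=l$.

If $c'>h_k$, we are in case (b) and $c'\ge h_\varrho$ for all $\varrho$. By (T1), every $(c,c')$ with $c\le a-kl$ then has label $0$. Since $c_0\le a-kl$, again $\kappa$ vanishes.

Thus $E_\la(\kappa\kappa')\in\W_\hbar^\E$ for all $\kappa'$. By Lemma \ref{lem:one}, Lemma \ref{lem:span}(2) and \eqref{eq:lcm}, $\Pi_\la^\E$ divides $\kappa|_\la$. Now take parts of colours $i,j$ and sizes $a,b$. The rectangle $[1,a]\times[1,b]$ contains $l\min(a,kb)$ blanks, by (T2) in case (a) and by (T1) in case (b). So this pair of parts contributes
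\[ab-l\min(a,kb)=\max\big(a(b-l),\,(a-kl)b\big)\]
linear factors to $\kappa|_\la$. By Lemma \ref{lem:nested} it contributes the same number to $\Pi_\la^\E$. Hence $\kappa|_\la$ is a unit multiple of $\Pi_\la^\E$, and \eqref{eq:E} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
By Lemma \ref{lem:span}(1) it suffices to prove that every $(\E,\la)$ is good. We use induction first on $\sum n_i$, then on $|\E|$, and then on $\la$. By Lemma \ref{lem:one} we may write $\E=\E_1\sqcup\E_2$ with both sets nonempty. Put $\W_s=\W_\hbar^{\E_s}$ and $\W=\W_1\cap\W_2$. By Lemma \ref{lem:span}(2) for $\E_1,\E_2$ and by \eqref{eq:lcm},
\[\rho_\la(\G_\la\cap\W)=\Delta_\la\Pi_\la^\E L\]
for a $\hat\Lambda$-submodule $L\subset B_\la$. We must show that $Q=B_\la/L$ is zero.

\smallskip
\emph{Step 1: $Q$ has Krull dimension at most $2$.}
Divide the parts of $\la$ into two nonempty groups $\la'$ and $\la''$. For $P'\in\G_{\la'}\cap\W_\hbar^\E$ and $P''\in\G_{\la''}\cap\W_\hbar^\E$, put
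\[P=\sum P'(\mathbf z')P''(\mathbf z'')\prod_{(i,z)\in\mathbf z',\ (j,w)\in\mathbf z''}(z-q^{b_{ij}}w)(w-q^{b_{ij}}z).\]
The sum is over all divisions of the variables into two sets with the appropriate numbers of each colour. A term vanishes if an arrow joins $\mathbf z'$ and $\mathbf z''$. So in a surviving term each wheel and each string lies within one of the two sets. In particular $P\in\W$.

If $\gamma'\unlhd\la'$ and $\gamma''\unlhd\la''$, then $\gamma'\cup\gamma''\unlhd\la$, with equality only for $\gamma'=\la'$ and $\gamma''=\la''$. Hence $P\in\G_\la$, and $\rho_\la P$ is a sum over $\Aut\la/(\Aut\la'\times\Aut\la'')$.

Modulo $\hbar$, the last product in $P$ specializes to $\pm\prod(u_s-u_t)^{2\la_s\la_t}$, with $s$ in $\la'$ and $t$ in $\la''$. The exponent of $u_s-u_t$ in $(\Delta_\la\Pi_\la^\E)^\circ$ is at most $2\la_s\la_t$. The pairs $(\E,\la')$ and $(\E,\la'')$ are good by induction. It follows that $L^\circ$ contains
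\[\sum_{g\in\Aut\la}g(\psi f)\qquad\text{for every Laurent polynomial }f,\]
where $\psi$ is a fixed product of differences $u_s-u_t$ with $s$ in $\la'$ and $t$ in $\la''$, invariant under $\Aut\la'\times\Aut\la''$.

Now vary the division of the parts. By Lemma \ref{lem:trace}, $L^\circ$ contains an ideal of $B_\la^\circ$ whose zero set lies in $u_1=\dots=u_{\ell(\la)}$. Therefore $\dim Q/\hbar Q\le1$, which is also trivially true if $\ell(\la)=1$. Hence $\dim Q\le2$.

\smallskip
\emph{Step 2: an embedding of $Q$.}
Let $\Sigma=\{\gamma\mid\gamma\unlhd\la,\ \gamma\ne\la\}$, $M_s=\G_\Sigma\cap\W_s$ and $C=\G_\Sigma/(M_1+M_2)$. The pairs $(\E_s,\la)$ are good. So for $f\in B_\la$ we can choose $P_s\in\G_\la\cap\W_s$ with $\rho_\la P_s=\Delta_\la\Pi_\la^\E f$. The class of $P_1-P_2$ in $C$ depends only on $f$. It vanishes exactly when $P_1$ and $P_2$ can be chosen equal, that is, when $f\in L$. This gives an embedding $Q\hookrightarrow C$ of $\hat\Lambda$-modules.

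\smallskip
\emph{Step 3: $C$ has a filtration with quotients $C_\gamma=B_\gamma/(\Pi_\gamma^{\E_1},\Pi_\gamma^{\E_2})$, $\gamma\in\Sigma$.}
Enumerate $\Sigma$ as $\gamma_1,\gamma_2,\dots$ so that each $\Sigma_k=\{\gamma_1,\dots,\gamma_k\}$ is a lower set. We claim that
\begin{equation}\label{eq:strict}
\G_{\Sigma_k}\cap(M_1+M_2)=(\G_{\Sigma_k}\cap\W_1)+(\G_{\Sigma_k}\cap\W_2).
\end{equation}
Suppose that $P_1+P_2\in\G_{\Sigma_k}$ with $P_s\in\G_{\Sigma_r}\cap\W_s$ and $r>k$. Put $\gamma=\gamma_r$. By Lemma \ref{lem:span}(2) and \eqref{eq:lcm}, $\rho_\gamma P_1=-\rho_\gamma P_2$ lies in $\Delta_\gamma\Pi_\gamma^\E B_\gamma$. Since $(\E,\gamma)$ is good, it equals $\rho_\gamma P$ for some $P\in\G_\gamma\cap\W$. Replacing $(P_1,P_2)$ with $(P_1-P,P_2+P)$ lowers $r$. This proves \eqref{eq:strict}.

By Lemma \ref{lem:span}(2) for the empty set of pairs, $\rho_{\gamma_k}$ identifies $\G_{\Sigma_k}/\G_{\Sigma_{k-1}}$ with $\Delta_{\gamma_k}B_{\gamma_k}$. By the same lemma for $\E_1,\E_2$ and by \eqref{eq:strict}, the images of the $\G_{\Sigma_k}$ in $C$ form the required filtration.

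\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:lcm}, $C_\gamma$ has a free resolution $0\to B_\gamma\to B_\gamma^2\to B_\gamma$. By the Auslander-Buchsbaum formula, its associated primes have height at most $2$. So every nonzero $B_\gamma$-submodule of $C_\gamma$ has dimension at least $\ell(\gamma)-1$. Since $B_\gamma$ is finite over $\hat\Lambda$, the same holds for nonzero $\hat\Lambda$-submodules.

Suppose that $Q\ne0$. By Steps 2 and 3, a nonzero subquotient of $Q$ embeds in some $C_\gamma$. By Step 1, $\ell(\gamma)\le3$. Since $\gamma$ is strictly dominated by $\la$, some colour has at least two parts in $\gamma$. So either only one colour occurs, or there is exactly one other colour, and it has a single part in $\gamma$ and hence in $\la$. By Lemma \ref{lem:one} or Lemma \ref{lem:string}, $(\E,\la)$ is then good, which contradicts $Q\ne0$. This proves Theorem \ref{thm:lift}.\qed

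\begin{thebibliography}{FHHSY}
\bibitem[B]{B} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).
\bibitem[CJKT]{CJKT} F. Chen, N. Jing, F. Kong and S. Tan, \emph{Twisted quantum affinizations and quantization of extended affine Lie algebras}, arXiv:2006.14783.
\bibitem[Da1]{Da1} I. Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. RIMS 48 (2012).
\bibitem[Da2]{Da2} I. Damiani, \emph{From the Drinfeld realization to the Drinfeld-Jimbo presentation of affine quantum algebras: injectivity}, Publ. RIMS 51 (2015).
\bibitem[E1]{E1} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups 5 (2000).
\bibitem[E2]{E2} B. Enriquez, \emph{PBW and duality theorems for quantum groups and quantum current algebras}, arXiv:math/9904113.
\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, arXiv:0904.2291.
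\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, arXiv:math/0209042.
\bibitem[FO]{FO} B. Feigin and A. Odesskii, \emph{Quantized moduli spaces of the bundles on the elliptic curve and their applications}, NATO Sci. Ser. II Math. Phys. Chem. 35, Kluwer, 2001.
\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.
\bibitem[G]{G} G. Georgiev, \emph{Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace}, J. Pure Appl. Algebra 112 (1996).
\bibitem[GRW]{GRW} N. Guay, V. Regelskis and C. Wendlandt, \emph{Vertex representations for Yangians of Kac-Moody algebras}, J. \'Ec. polytech. Math. 6 (2019).
\bibitem[H]{H} D. Hernandez, \emph{Representations of quantum affinizations and fusion product}, Transform. Groups 10 (2005).
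\bibitem[J]{J} N. Jing, \emph{Quantum Kac-Moody algebras and vertex representations}, Lett. Math. Phys. 44 (1998).
\bibitem[KMPY]{KMPY} M. Kashiwara, T. Miwa, J.-U. H. Petersen and C. M. Yung, \emph{Perfect crystals and $q$-deformed Fock spaces}, Selecta Math. 2 (1996).
\bibitem[N1]{N1} A. Negu\c t, \emph{Quantum loop groups for symmetric Cartan matrices}, arXiv:2207.05504.
\bibitem[N2]{N2} A. Negu\c t, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.
\bibitem[NW]{NW} A. Negu\c t and K. Wang, \emph{Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.
\bibitem[T]{T} A. Tsymbaliuk, \emph{Classical limits of quantum toroidal and affine Yangian algebras}, J. Pure Appl. Algebra 221 (2017).
\bibitem[YZ]{YZ} Y. Yang and G. Zhao, \emph{The PBW theorem for the affine Yangians}, arXiv:1804.04375.
\end{thebibliography}
\end{document}
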